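\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\lin{{\operatorname{lin}}}
\newcommand\R{\mathbb{R}}

\begin{document}

\title[High exponent limit via energy flux]{The high exponent limit for the one-dimensional nonlinear wave equation via the energy flux identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that the solutions of $-\phi_{tt}+\phi_{xx}=|\phi|^{p-1}\phi$ with fixed initial data converge, as $p\to\infty$, to a wave which reflects elastically off the barriers $\phi=\pm1$. The main observation is that the energy flux identity can be read as a transport law for the $L^{p+1}$ norm of $\phi$ on a null segment. In the limit this becomes a conservation law containing no derivatives, from which the reflection law and the regularity of the limit follow. The energy estimate is the only \emph{a priori} bound required.
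\end{abstract}

\maketitle

\section{Introduction}

Fix smooth functions $\phi_0,\phi_1:\R\to\R$. For every $p>1$, the defocusing equation
\begin{equation}\label{nlw}
-\phi_{tt}+\phi_{xx}=|\phi|^{p-1}\phi
\end{equation}
has a unique global $C^2$ solution $\phi^{(p)}:\R\times\R\to\R$ with $\phi^{(p)}(0)=\phi_0$ and $\phi^{(p)}_t(0)=\phi_1$ (see e.g.\ \cite{sogge}). When $p$ is large, the force in \eqref{nlw} is negligible for $|\phi|<1$ and enormous for $|\phi|>1$. Answering a question of Roy, Tao \cite{tao} showed that $\phi^{(p)}$ converges to the motion of a free string bouncing between two rigid walls. In this paper we give a simpler proof of his theorem. Apart from the existence statement above, it uses only textbook real analysis.

\subsection{Main result}

Let $u:=t+x$ and $v:=t-x$ be the null coordinates, so that $\partial_u=\frac12(\partial_t+\partial_x)$ and $\partial_v=\frac12(\partial_t-\partial_x)$. The free wave with the given data is
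$$\phi^{(\lin)}(t,x):=\frac12\bigl(\phi_0(x+t)+\phi_0(x-t)\bigr)+\frac12\int_{x-t}^{x+t}\phi_1(y)\,dy,$$
and each of its null derivatives depends on one null coordinate only:
\begin{equation}\label{lin}
\phi^{(\lin)}_u=\tfrac12(\phi_1+\phi_0')(u),\qquad \phi^{(\lin)}_v=\tfrac12(\phi_1-\phi_0')(-v).
\end{equation}

\begin{theorem}[Convergence as $p\to\infty$; Tao \cite{tao}]\label{main}
Assume that
\begin{itemize}
\item[(a)] $\phi_0$ and $\phi_1$ are smooth;
\item[(b)] $|\phi_0|<1$ everywhere;
\item[(c)] the zero set of each of $\phi_1+\phi_0'$ and $\phi_1-\phi_0'$ meets every compact interval in finitely many connected components.
\end{itemize}
Then exactly one function $\phi:\R\times\R\to\R$ has the six properties below, and $\phi^{(p)}\to\phi$ locally uniformly as $p\to\infty$.
\begin{itemize}
\item[(i)] (Lipschitz regularity) $\phi$ is locally Lipschitz.
\item[(ii)] (Piecewise smoothness) The restriction of $\phi$ to any compact segment of a null line is piecewise smooth, with finitely many pieces.
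\item[(iii)] (Initial data) $\phi=\phi^{(\lin)}$ on a neighbourhood of the line $t=0$.
\item[(iv)] (Barrier condition) $|\phi|\leq1$ everywhere.
\item[(v)] (Defect measure) As a distribution, $-\phi_{tt}+\phi_{xx}=\mu_+-\mu_-$ for some locally finite non-negative measures $\mu_\pm$ supported on $\{\phi=\pm1\}$.
\item[(vi)] (Null energy reflection) $|\phi_u|=|\phi^{(\lin)}_u|$ and $|\phi_v|=|\phi^{(\lin)}_v|$ almost everywhere.
\end{itemize}
\end{theorem}

\begin{remark}
We use (c) only to prove (ii), and we do not use (ii) to prove uniqueness. Thus the theorem remains true when (c) and (ii) are both deleted. That (c) should be removable was anticipated in \cite{tao}.
\end{remark}

\subsection{An example}

Take $\phi_0=0$ and $\phi_1=1$. For each $0\leq\lambda\leq1$, the function $\min(t,1-\lambda(t-1))$ obeys (i)--(v) in the strip $-1<t<3$. It describes a flat string which hits the upper wall at time $1$ and rebounds with speed $\lambda$. Property (vi) selects the elastic rebound $\lambda=1$.

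One can make this selection without taking derivatives. For a continuous function $g$ on an interval $J=[v_0,v_1]$, define
\begin{equation}\label{D}
D_J(g):=2\max_J g-g(v_0)-g(v_1).
\end{equation}
This is the climb from the left endpoint to the highest point, plus the descent from there to the right endpoint. Evaluate it for the above string on a short null segment $\{u\}\times J$, and let $u$ increase. It equals $|J|/2$ before the impact and $\lambda|J|/2$ after it. If $\lambda=1$, it also equals $|J|/2$ while the segment straddles the impact. So $D_J$ is conserved precisely when the rebound is elastic.

\subsection{Proof strategy}

As in \cite{tao}, we show that (i)--(vi) have at most one solution, and that every limit point of the $\phi^{(p)}$ is a solution. Compactness and (iii)--(v) follow quickly from the energy estimate. The difficulty lies in (i), (ii) and (vi): that estimate gives only weak $L^2$ convergence of the derivatives, so energy might be lost to oscillation. In \cite{tao} this is excluded using pointwise bounds on $\phi^{(p)}$ and its first two derivatives, an approximate conservation law inherited from Liouville's equation, an analysis of the resulting Riccati equations, and a count of sign changes.

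We replace all of these steps by one identity. Integrate both the local energy conservation law and the equation \eqref{nlw} over a null segment on which $\phi^{(p)}$ is positive, and divide the first result by the second. One finds that, as the segment moves, the $L^{p+1}$ norm of $\phi^{(p)}$ on it changes at the same rate as the mean of the two endpoint values, up to a factor tending to $1$ (Lemma \ref{transport}). The $L^{p+1}$ norm tends to the maximum, so the limit conserves \eqref{D} (Lemma \ref{cons}). Taking $J$ infinitesimal then gives (i) and (vi), and taking $J$ to be an interval of monotonicity gives (ii).

For uniqueness, we replace the case analysis of \cite{tao} by an explicit formula on small null rectangles (Lemma \ref{formula}).

\begin{remark}
The limiting problem is the obstacle problem for a vibrating string, studied by Amerio and Prouse \cite{ap} and by Schatzman \cite{sch}, who proved existence and uniqueness of energy-conserving solutions for one obstacle. Fern\'andez-Real and Figalli \cite{ff} showed that these solutions obey (vi), and treated two flat obstacles. Bamberger and Schatzman \cite{bs} studied the convergence of a penalised problem with one obstacle, and proposed a formula of the shape \eqref{explicit} for the Cauchy problem. That formula fails in general \cite[Section 5]{ff}; the version we prove has its data on two null segments instead. The last step in its proof is Skorokhod's reflection lemma \cite{sko}. The expression \eqref{D} is familiar in probability from Pitman's $2M-X$ theorem \cite{pit}, but we have not seen its conservation used for \eqref{nlw}. No result from these papers is assumed below.
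\end{remark}

\section{Notation}\label{notation}

Following \cite{tao}, we write $\langle u,v\rangle$ for the point $(t,x)=(\frac{u+v}2,\frac{u-v}2)$. In these coordinates \eqref{nlw} reads
\begin{equation}\label{null}
-4\phi_{uv}=|\phi|^{p-1}\phi.
\end{equation}
A \emph{rectangle} is a set $I\times J:=\{\langle u,v\rangle:u\in I,\ v\in J\}$, where $I,J$ are compact intervals of positive length. We put $\diamondsuit_T:=[-T,T]\times[-T,T]$ and $s_+:=\max(s,0)$. The notation $X\ll Y$ means $X\leq CY$, where $C$ may depend on $T$ and the data but not on $p$.

The equation, the hypotheses and the properties (i)--(vi) are preserved by sign reversal $\phi\mapsto-\phi$, by time reversal $t\mapsto-t$, and by space reflection $x\mapsto-x$, if the data are transformed accordingly. The last of these exchanges $u$ and $v$.

We localise with a grid. Given $T>0$ and a positive integer $n$, let $I_j:=[jT/n,(j+1)T/n]$ for $-n\leq j<n$, and call the rectangles $I_i\times I_j$ the \emph{cells} of $\diamondsuit_T$. The line $t=0$ bisects the cells with $i+j=-1$. If $\phi$ is continuous and obeys (iii), then by compactness the following hold for all large $n$:
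\begin{itemize}
\item[(G1)] $\phi=\phi^{(\lin)}$ on every cell with $i+j=-1$;
\item[(G2)] $\max\phi-\min\phi<1$ on every cell.
\end{itemize}

\section{Uniqueness}\label{unique-sec}

We show here that at most one function obeys (i) and (iii)--(vi).

Suppose that $\phi$ is continuous and obeys (v), and that $\phi>-1$ on $[u,u']\times[v,v']$. Then $-4\phi_{uv}=\mu_+\geq0$ near this set. Mollifying and integrating, we obtain the inequality (also used in \cite{tao})
\begin{equation}\label{rect}
\phi\langle u',v'\rangle-\phi\langle u,v'\rangle\leq\phi\langle u',v\rangle-\phi\langle u,v\rangle.
\end{equation}
If $|\phi|<1$ on the set then equality holds. Consequently,
\begin{equation}\label{free}
|\phi|<1\text{ on }I\times J\ \Longrightarrow\ \phi\langle u',\cdot\rangle-\phi\langle u,\cdot\rangle\text{ is constant on $J$ for }u,u'\in I.
\end{equation}

\begin{lemma}[Reflection formula]\label{formula}
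Let $\phi$ obey (i), (iv), (v), (vi), and suppose that $\phi>-1$ on the rectangle $I\times J=[u_0,u_1]\times[v_0,v_1]$. Let
$$w\langle u,v\rangle:=\phi\langle u,v_0\rangle+\phi\langle u_0,v\rangle-\phi\langle u_0,v_0\rangle$$
be the free wave which matches $\phi$ on the two lower edges. Then
\begin{equation}\label{explicit}
\phi\langle u_1,v_1\rangle=w\langle u_1,v_1\rangle-2\max_{I\times J}\,(w-1)_+.
\end{equation}
\end{lemma}

\begin{proof}
Write $f_k(u):=\phi\langle u,v_k\rangle$ for $k=0,1$. By (vi), \eqref{lin} and Fubini's theorem, almost every choice of $v_0,v_1$ gives $|f_0'|=|f_1'|$ almost everywhere. Both sides of \eqref{explicit} are continuous in $v_0,v_1$, so we may assume that this is the case. The functions
$$M(u):=\max_J\phi\langle u,\cdot\rangle,\quad W(u):=\max_J w\langle u,\cdot\rangle,\quad L(u):=\tfrac12(w-\phi)\langle u,v_1\rangle$$
are Lipschitz on $I$, with $M(u_0)=W(u_0)$ and $L(u_0)=0$. Almost everywhere, $W'=f_0'$ and $L'=\frac12(f_0'-f_1')$.

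Consider an interior point $u$ of $I$ at which $M,f_0,f_1$ are differentiable and $|f_0'|=|f_1'|$. If $M(u)<1$, then \eqref{free} applies to a thin rectangle around $\{u\}\times J$, so $M'=f_0'=f_1'$ and $L'=0$ at $u$. If $M(u)=1$, then $M'(u)=0$ by (iv). In this case pick $v_*\in J$ with $\phi\langle u,v_*\rangle=1$. For small $h>0$, \eqref{rect} and (iv) give
\begin{align*}
f_1(u+h)-f_1(u)&\leq\phi\langle u+h,v_*\rangle-1\leq0,\\
f_0(u)-f_0(u-h)&\geq1-\phi\langle u-h,v_*\rangle\geq0.
\end{align*}
Hence $f_1'=-f_0'\leq0$ and $L'=f_0'\geq0$ at $u$.

In both cases $M'+L'=W'$ and $L'\geq0$. Therefore $M+L=W$, and $L$ is non-decreasing, and constant on every interval where $M<1$. Since $M\leq1$,
$$L(u_1)\geq L(u)\geq(W(u)-1)_+\quad\text{for all }u\in I.$$
Both inequalities are equalities at the largest $u$ with $M(u)=1$, or at $u_0$ if there is no such $u$. Thus $L(u_1)=\max_I(W-1)_+$, which is \eqref{explicit}.
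\end{proof}

Now let $\phi$ and $\tilde\phi$ both obey (i) and (iii)--(vi). Fix $T$, and choose a grid satisfying (G1) and (G2) for both functions. We prove that they agree on $I_i\times I_j$ by induction on $i+j\geq-1$, starting from (G1). If $i+j\geq0$, they agree on the two lower edges of the cell, since these lie in $I_{i-1}\times I_j$ and $I_i\times I_{j-1}$. By sign reversal, we may assume that their common value at the bottom corner is non-negative. Then both exceed $-1$ on the cell, by (G2). Applying Lemma \ref{formula} to each subrectangle with the same bottom corner, we see that they agree on the whole cell. As $T$ is arbitrary, $\phi=\tilde\phi$ for $t\geq0$, and time reversal handles $t\leq0$.

\section{A priori estimates}\label{apriori}

In this section $\phi=\phi^{(p)}$. Multiplying \eqref{null} by $\phi_u$ gives the energy flux identity
\begin{equation}\label{flux}
\partial_v(\phi_u^2)+\partial_uV=0,\qquad V:=\frac{|\phi|^{p+1}}{2(p+1)}.
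\end{equation}
We use it twice. The first use is standard.

\begin{lemma}[Energy on null lines]\label{energy}
For all $u,v\in[-T,T]$ we have
$$\int_{-T}^T\phi_u^2\langle s,v\rangle\,ds+\int_{-T}^T\phi_v^2\langle u,s\rangle\,ds+\int_{-T}^TV\langle u,s\rangle\,ds\ll1.$$
\end{lemma}

\begin{proof}
Integrate \eqref{flux} over the triangle bounded by $t=0$ and the two null lines through $\langle u,v\rangle$. This gives
$$\int_{-v}^u\phi_u^2\langle s,v\rangle\,ds+\int_{-u}^vV\langle u,s\rangle\,ds=\int_{-v}^u(\phi_u^2+V)(0,x)\,dx.$$
The right side is bounded uniformly in $p$, by (a) and (b). The two terms on the left have the same sign, so each is bounded. Taking $u=\pm T$ in the first term and $v=\pm T$ in the second gives the bounds for $\phi_u^2$ and $V$. Space reflection gives the bound for $\phi_v^2$.
\end{proof}

The second use is the main step of the proof.

\begin{lemma}[Transport of the $L^{p+1}$ norm]\label{transport}
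Suppose that $\phi>0$ on the rectangle $I\times J$, where $J=[v_0,v_1]$. For $u\in I$, set
$$N_p(u):=\|\phi\langle u,\cdot\rangle\|_{L^{p+1}(J)},\qquad S_p(u):=\tfrac12\bigl(\phi\langle u,v_0\rangle+\phi\langle u,v_1\rangle\bigr).$$
Then $N_p'=\theta_pS_p'$ for a continuous function $\theta_p$ obeying
\begin{equation}\label{theta}
\frac{N_p(u)}{\max_J\phi\langle u,\cdot\rangle}\leq\theta_p(u)\leq|J|^{1/(p+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_k:=\phi_u\langle u,v_k\rangle$ for $k=0,1$. Integrating \eqref{flux} and \eqref{null} over $\{u\}\times J$, we get
$$N_p^p\,N_p'=2(a_0^2-a_1^2),\qquad\int_J\phi^p\,dv=4(a_0-a_1).$$
The quotient of the right sides is $\frac12(a_0+a_1)=S_p'$. So the identity holds with $\theta_p:=N_p^{-p}\int_J\phi^p\,dv$. The upper bound in \eqref{theta} is H\"older's inequality, and the lower bound follows from $N_p^{p+1}\leq(\max_J\phi)\int_J\phi^p\,dv$.
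\end{proof}

\section{Compactness}\label{compact-sec}

By Lemma \ref{energy} and Cauchy--Schwarz,
$$|\phi^{(p)}\langle u,v\rangle-\phi^{(p)}\langle u',v'\rangle|\ll|u-u'|^{1/2}+|v-v'|^{1/2}$$
on $\diamondsuit_T$, and $\phi^{(p)}(0,0)$ does not depend on $p$. By the Arzel\`a--Ascoli theorem, every sequence of exponents tending to infinity has a subsequence along which $\phi^{(p)}$ converges locally uniformly to a continuous function $\phi$. From now on $p$ runs through such a subsequence. By Section \ref{unique-sec}, Theorem \ref{main} will follow once we show that $\phi$ obeys (i)--(vi).

Lemma \ref{energy} and weak compactness show that the restriction of $\phi$ to every compact null segment lies in $H^1$, and so is absolutely continuous. The lemma also gives $\int_{\diamondsuit_T}|\phi^{(p)}|^{p+1}\ll p$. If $|\phi|$ exceeded $1$ somewhere in $\diamondsuit_T$, this integral would grow exponentially in $p$. This proves (iv).

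By (b) and continuity, each point $(0,x_0)$ has a neighbourhood $\{|t|+|x-x_0|\leq r\}$ on which $|\phi|<1$. The right side of \eqref{nlw} tends to zero uniformly there, so Duhamel's formula gives $\phi=\phi^{(\lin)}$ there. This proves (iii).

\subsection{The defect measure condition}

The open sets $\Omega_+:=\{\phi>-1\}$ and $\Omega_-:=\{\phi<1\}$ cover the plane. On a compact subset of $\Omega_+$ we have $\phi^{(p)}\geq-c$ for some $0<c<1$ and all large $p$, so the right side of \eqref{nlw} is at least $-c^p$. Hence $-\phi_{tt}+\phi_{xx}$ is a non-negative distribution on $\Omega_+$, that is, a non-negative Radon measure $\mu_+$. Likewise it equals $-\mu_-$ on $\Omega_-$, with $\mu_-\geq0$. Both measures must vanish on $\Omega_+\cap\Omega_-$. By (iv), $\mu_\pm$ is thus carried by the closed set $\{\phi=\pm1\}\subset\Omega_\pm$, and its extension by zero is locally finite on the plane. This proves (v), and in particular \eqref{free} holds for $\phi$.

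\subsection{The reflection condition}

We now pass to the limit in Lemma \ref{transport}. Recall the quantity $D_J$ from \eqref{D}.

\begin{lemma}[Conservation law]\label{cons}
If $\phi>0$ on a rectangle $I\times J$, then $D_J(\phi\langle u,\cdot\rangle)$ is independent of $u\in I$.
\end{lemma}

\begin{proof}
Lemma \ref{transport} applies to $\phi^{(p)}$ for large $p$. The $L^q$ norms of a positive continuous function on $J$ tend to its maximum as $q\to\infty$, and $\phi^{(p)}\to\phi$ uniformly. Hence $N_p(u)\to\max_J\phi\langle u,\cdot\rangle$ for each $u\in I$. By \eqref{theta}, $\theta_p\to1$ pointwise and boundedly, and therefore in $L^2(I)$. Since $S_p'$ is bounded in $L^2(I)$ by Lemma \ref{energy},
$$\int_I|N_p'-S_p'|\,du\leq\|\theta_p-1\|_{L^2(I)}\|S_p'\|_{L^2(I)}\to0.$$
So the pointwise limit of $N_p-S_p$, which is $\frac12D_J(\phi\langle u,\cdot\rangle)$, is constant on $I$.
\end{proof}

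Fix $T$ and a grid obeying (G1) and (G2). For each cell $I_i\times I_j$ there is a sign $\sigma\in\{-1,1\}$ such that, for any $u,\tilde u\in I_i$, the functions $g:=\sigma\phi\langle u,\cdot\rangle$ and $\tilde g:=\sigma\phi\langle\tilde u,\cdot\rangle$ obey
\begin{equation}\label{same}
D_J(g)=D_J(\tilde g)\quad\text{for every compact interval }J\subset I_j.
\end{equation}
Indeed, if $\phi$ has no zero in the cell, we let $\sigma$ be its sign and use Lemma \ref{cons} with sign reversal. If $\phi$ has a zero, then $|\phi|<1$ on the cell by (G2), so $g-\tilde g$ is constant by \eqref{free} and either sign works.

At any point $v$ where $g$ is differentiable,
$$D_{[v,v+h]}(g)=h|g'(v)|+o(h)\quad\text{as }h\downarrow0,$$
and similarly for $\tilde g$. Both functions are absolutely continuous, so \eqref{same} yields
\begin{equation}\label{speed}
|g'|=|\tilde g'|\quad\text{almost everywhere on }I_j.
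\end{equation}
Now fix $j$ and let $i$ vary. Consecutive cells share an edge, and $\phi=\phi^{(\lin)}$ on the cell with $i=-1-j$. Starting there and applying \eqref{speed} one cell at a time, we find that for \emph{every} $u\in[-T,T]$,
\begin{equation}\label{refl}
|\phi_v\langle u,v\rangle|=|\phi^{(\lin)}_v\langle u,v\rangle|\quad\text{for almost every }v\in[-T,T].
\end{equation}
Here we used that the right side is independent of $u$. Space reflection gives the same statement for $\phi_u$. As $\phi$ is absolutely continuous on null segments, it is uniformly Lipschitz in each null variable on $\diamondsuit_T$, which proves (i). Fubini's theorem then gives (vi).

\subsection{Piecewise smoothness}

Let $g,\tilde g$ be as in \eqref{same}, and suppose that $g$ is monotone (not necessarily strictly) on $J=[v_0,v_1]\subset I_j$. Let $v_*$ be a point at which $\tilde g$ attains its maximum over $J$. By \eqref{same} and \eqref{speed},
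$$\int_{v_0}^{v_*}\tilde g'-\int_{v_*}^{v_1}\tilde g'=D_J(\tilde g)=D_J(g)=\int_J|g'|=\int_J|\tilde g'|.$$
This forces $\tilde g$ to be non-decreasing on $[v_0,v_*]$ and non-increasing on $[v_*,v_1]$. Thus the number of monotone pieces at most doubles when we cross a cell.

By (c) and \eqref{lin}, $\phi^{(\lin)}\langle u,\cdot\rangle$ has finitely many monotone pieces on $I_j$. Starting again from the cell with $i=-1-j$, we conclude that the same is true of $\phi\langle u,\cdot\rangle$ for every $u\in[-T,T]$. For each such $u$, we may therefore divide $[-T,T]$ into finitely many closed intervals on which $\phi\langle u,\cdot\rangle$ and $\phi^{(\lin)}\langle u,\cdot\rangle$ are both monotone. On each of them, \eqref{refl} shows that
$$\phi\langle u,\cdot\rangle=\pm\phi^{(\lin)}\langle u,\cdot\rangle+\text{constant},$$
which is smooth up to the endpoints. Space reflection handles the other family of null lines. This establishes (ii), and with it Theorem \ref{main}.\qed

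\end{document}
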